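\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Eigenvalue asymptotics of minimal surfaces]{On the eigenvalue asymptotics of Nadirashvili-Mart\'{\i}n-Morales minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic laws that can be obeyed by the eigenvalues of a complete minimal surface of finite topology properly immersed into a ball of $\R^3$. A regularly growing sequence $\mu_k$ is asymptotic to the spectrum of such a surface if and only if $\sum 1/(k\sqrt{\mu_k})=\infty$. For surfaces properly immersed into $\R^3$ the condition is $\sum 1/(k\mu_k)=\infty$. The second series also decides exactly when a discrete spectrum forces stochastic incompleteness.
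\end{abstract}

\maketitle

\section{Introduction}

Once a Riemannian manifold is known to have discrete spectrum $\lambda_1\le\lambda_2\le\cdots$, one wants to know how fast its eigenvalues grow and what this growth says about the geometry. For a compact surface the answer is Weyl's law, $\lambda_k\sim 4\pi k/\mathrm{area}$. Here $\sim$ means that the quotient tends to $1$. For noncompact manifolds, see \cite{Baider}, \cite{DL}, \cite{Harmer} for conditions that give a discrete spectrum, and \cite{Moroianu} for asymptotic laws when the ends have an explicit form.

Complete bounded minimal surfaces are far from having explicit ends. The first one was found by Nadirashvili \cite{Nad}. Examples properly immersed into the unit ball $\B\subset\R^3$ were constructed by Mart\'{\i}n and Morales \cite{MM}, and every bordered Riemann surface is now known to be the conformal type of one \cite{ADFL}. Yau \cite{Yau} asked for the precise behavior of these surfaces near their ends, and whether their spectra are discrete. Bessa, Jorge and Montenegro \cite{BJM} proved discreteness for all of them, and Bessa, Jorge and Mari \cite{BJMa}, \cite{BJMa2} extended this to immersions with a small limit set. These theorems do not give the size of the eigenvalues. To our knowledge no asymptotic law was known for any such surface.

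In this paper we find what replaces Weyl's law. The following special case shows that the growth is never a power of $k$, and that the leading constant is arbitrary.

\begin{theorem}\label{thm1}
Let $c,\alpha>0$. There is a complete minimal surface of finite topology, properly immersed into $\B$, with
$$\lambda_k\sim c\,(\log k)^{\alpha}$$
if and only if $\alpha\le2$. Every complete minimal surface of finite topology properly immersed into $\B$ satisfies $\liminf\lambda_k/(\log k)^\alpha=0$ for all $\alpha>2$.
\end{theorem}

Our main result treats all regular growth laws and all bordered conformal types. Call a sequence $(\mu_k)$ \emph{regular} if it is positive, nondecreasing and unbounded, and $\mu_{2k}/\mu_k$ has a limit in $[1,\infty]$. A \emph{bordered Riemann surface} is the interior of a compact connected Riemann surface with nonempty boundary. Whenever we write $\lambda_k\sim\mu_k$, it is understood that the spectrum is discrete.

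\begin{theorem}\label{thmMain}
For a regular sequence $(\mu_k)$ the following are equivalent.
\begin{itemize}
\item[(a)] Some complete minimal surface of finite genus with at most countably many ends, properly immersed into $\B$, has $\lambda_k\sim\mu_k$.
\item[(b)] Every bordered Riemann surface has a complete, proper, conformal minimal immersion into $\B$ with $\lambda_k\sim\mu_k$.
\item[(c)] $\displaystyle\sum_{k=1}^\infty\frac1{k\sqrt{\mu_k}}=\infty$.
\end{itemize}
\end{theorem}

The obstruction (c) is intrinsic and needs no regularity. It holds for the eigenvalues of any complete surface with discrete spectrum and an annular end of infinite area (Proposition \ref{propObs}). The theorem says that being minimal and proper in a ball adds no further restriction. We count eigenvalues by means of boxes, in the manner of Birman--Solomyak \cite{BS}, Luecking \cite{Lue} and Korevaar \cite{Kor}.

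Most of the work is in proving (b). We use Nadirashvili's idea of moving the boundary orthogonally to the position vector, in the spinor form introduced by Alarc\'on and Forstneri\v{c} \cite{AF2}. The use of gap series goes back to Jones \cite{Jones}, and a model for our recursion is the Rudin--Shapiro recursion as used by Fournier \cite{Fou}. In \cite{AF2} and \cite{ADFL} each deformation has a frequency which is taken sufficiently large, with no bound. The frequencies govern the spectrum, so we have to prescribe them in advance. We do this by keeping the surface almost tangent to a sphere along its boundary. The main error terms are then tangent to that sphere, and a fixed ratio between consecutive frequencies is enough.

Recall that a manifold is \emph{stochastically incomplete} if its Brownian motion leaves every compact set in finite time with positive probability \cite{Gr}. It was conjectured in \cite{BJM} that, for complete noncompact manifolds, this is equivalent to discreteness of the spectrum. Neither implication holds in general \cite{BPS}, \cite{BJMa}, although there are positive results for rotationally symmetric and related metrics \cite{BGJ}, \cite{Harmer}. We show that for surfaces one implication becomes true in a quantitative form, and that this form is sharp.

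\begin{theorem}\label{thmStoch}
\begin{itemize}
\item[(i)] Let $M$ be a complete surface with discrete spectrum and an annular end of infinite area. If $\sum 1/(k\lambda_k)<\infty$, then $M$ is stochastically incomplete.
\item[(ii)] If $(\mu_k)$ is regular and $\sum1/(k\mu_k)=\infty$, there are two complete minimal disks in $\R^3$ with $\lambda_k\sim\mu_k$, exactly one of which is stochastically complete.
\end{itemize}
\end{theorem}

This is proved in Section \ref{sec4}, together with the analogue of Theorem \ref{thmMain} for surfaces properly immersed into $\R^3$.

Our obstructions use an annular end, and we prove nothing about surfaces that have none. We expect the genus to be what matters.

\begin{conjecture}
Every complete minimal surface of finite genus in $\R^3$ with discrete spectrum satisfies $\sum1/(k\sqrt{\lambda_k})=\infty$.
\end{conjecture}

\section{Preliminaries.}

All surfaces are connected. Let $D(f)=\int_M|\nabla f|^2$, which depends only on the conformal class of the metric. On a complete surface set
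$$\lambda_k=\inf_{V}\ \sup_{0\ne f\in V}\frac{D(f)}{\int_Mf^2},$$
where $V$ runs over the $k$-dimensional spaces of compactly supported Lipschitz functions. The spectrum is discrete if and only if $\lambda_k\to\infty$, and then the $\lambda_k$ are the eigenvalues.

Let $\Lambda$ be the first Dirichlet eigenvalue of the Euclidean unit disk. For Lipschitz functions $u$ with compact support in $(0,\infty)$, and for $T>0$, we have
\begin{equation}\label{hardy}
\int_0^T\frac{u^2}{t^2}\,dt\le4\int_0^T u'^2\,dt,\qquad
\Lambda\int_0^\infty n^2e^{-2nt}u^2\,dt\le\int_0^\infty u'^2\,dt .
\end{equation}
The first inequality is Hardy's. The second is the definition of $\Lambda$ for radial functions, written in the variable $r=e^{-nt}$. Its constant is optimal, because a point has zero capacity.

A minimal immersion $X$ of a surface satisfies $\Delta|X-X(p)|^2=4$. If it is complete, the area $A(r)$ of the intrinsic ball about $p$ therefore satisfies $4A\le2rA'$, so $A(r)\ge\pi r^2$. Hence \emph{every end of a complete minimal surface has infinite area}. The same identity shows that bounded minimal surfaces are stochastically incomplete. By Khas'minskii's test it shows that those properly immersed into $\R^3$ are stochastically complete; see \cite{Gr}.

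\subsection*{Spinors}
For $s=(u,v)$ and $\tilde s=(\tilde u,\tilde v)$ in $\C^2$ put
$$B(s,\tilde s)=\big(u\tilde u-v\tilde v,\ i(u\tilde u+v\tilde v),\ u\tilde v+\tilde uv\big),\qquad q(s)=B(s,s),\qquad s\wedge\tilde s=u\tilde v-\tilde uv.$$
The vectors $\re q(s)$ and $\im q(s)$ are orthogonal and have length $|s|^2$. For $|\psi|=1$ let $N(\psi)=\re q(\psi)\times\im q(\psi)$. This is the Hopf map $S^3\to S^2$, and $N(1,0)=e_3$. For unit spinors $\psi,\tilde\psi$,
\begin{align}
|N(\psi)-N(\tilde\psi)|&=2|\psi\wedge\tilde\psi|,\label{chord}\\
|s\wedge\tilde\psi|&\le|s\wedge\psi|+|s|\,|\psi\wedge\tilde\psi|,\label{tri}\\
|N(\psi)\cdot B(s,\tilde s)|&\le|s|\,|\tilde s\wedge\psi|+|\tilde s|\,|s\wedge\psi|.\label{normal}
\end{align}
Indeed, $SU(2)$ preserves $\wedge$ and acts on $B$ and $N$ by rotations. So one may take $\psi=(1,0)$, where all three are immediate.

A smooth $2\pi$-periodic curve $P$ in $S^2$ has a smooth $2\pi$-periodic lift $\psi$ with
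\begin{equation}\label{lift}
N(\psi)=P,\qquad|\psi'|\le\tfrac12|P'|+\tfrac12 .
\end{equation}
To obtain it, multiply a horizontal lift by $e^{i\beta\theta}$ with a suitable $|\beta|\le\frac12$.

\subsection*{Spinor fields}
Let $M$ be a bordered Riemann surface. Fix disjoint collars of its boundary circles, each with a holomorphic coordinate
$$z=e^{-t+i\theta},\qquad0\le t\le2T,$$
where $T\le1$ and $t=0$ is the boundary. A formula in $z$, $t$ or $\theta$ is meant to hold on every collar. Let $M_0=\overline M\setminus\{t<T\}$. Fix a smooth function $\chi$ which is $1$ on $\{t\le T\}$ and is supported in $\{t<2T\}$.

Attach the disk $\{1\le|z|\le\infty\}$ to each boundary circle, and remove one of the points $z=\infty$. By the Gunning--Narasimhan theorem \cite{GN}, the resulting open Riemann surface has a holomorphic function $g$ without critical points. Adding a constant, we assume that $g\ne0$ on $\overline M$. The winding number of $dg/dz$ is even on each collar. It equals $-2$ where the whole disk is present, and on the remaining collar it is even by the Poincar\'e--Hopf theorem. Thus $dg=\gamma^2dz$ on the collars, with $\gamma$ holomorphic and nowhere zero.

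A \emph{spinor field} is a holomorphic map $S$ from a neighborhood of $\overline M$ to $\C^2$. It is \emph{exact} if $q(S)\,dg$ is an exact form. For example, $(1,g)$ is exact. On the collars we always replace $S$ by $\gamma S$ without changing notation, so that $q(S)\,dg$ reads $q(S)\,dz$. If $S$ is exact, then $\re\int q(S)\,dg$ is a conformal minimal immersion wherever $S\ne0$. Its metric on the collars is $|S|^4|dz|^2$.

The next lemma turns a deformation given on the collars into a global one. Its proof is the period domination argument of \cite{AF1}.

\begin{lemma}\label{lemGlue}
There are $\kappa,C>0$, depending only on $M$ and the choices above, with the following property. Let $\tau>0$, and let $S$ be an exact spinor field with $|S-\tau(1,g)|\le\kappa\tau$ on $M_0$. Let $s$ be a $\C^2$-valued polynomial in $z$ on each collar, with $\nu=\max_{T\le t\le2T}|s|\le\kappa\tau$. Then there is an exact spinor field of the form $S+\chi s+\delta$ with $|\delta|\le C\nu$ on $\overline M$.
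\end{lemma}

\begin{proof}
By homogeneity let $\tau=1$. The form $s\,\bar\partial\chi$ is $O(\nu)$ and is supported in a fixed compact set. A Cauchy kernel on the open surface above gives $u$ with $\bar\partial u=-s\,\bar\partial\chi$ and $|u|\le C\nu$ on $\overline M$. Then $\tilde S=S+\chi s+u$ is a spinor field. If $M$ is a disk we are done.

Otherwise choose smooth loops $\Gamma_1,\dots,\Gamma_l$ in $M_0$, meeting only at one point, whose union $\Gamma$ is a deformation retract of $\overline M$. Let $\Pi(S)=\big(\int_{\Gamma_i}q(S)\,dg\big)_i\in\C^{3l}$. We claim that the differential of $\Pi$ at $(1,g)$ is onto. Suppose that $\xi_i\in\C^3$ satisfy
$$\sum_i\int_{\Gamma_i}\xi_i\cdot B\big((1,g),v\big)\,dg=0$$
for all spinor fields $v$. By the Bishop--Mergelyan theorem \cite{Bis}, every continuous map $\Gamma\to\C^2$ is a uniform limit of spinor fields. So the identity holds for all continuous $v$, and $\xi_i\cdot q(1,g)=0$ on $\Gamma_i$. Since $g$ takes infinitely many values on $\Gamma_i$, we get $\xi_i=0$. This proves the claim.

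Fix a $3l$-dimensional space $V$ of spinor fields on which this differential is invertible. The map $v\mapsto\Pi(\tilde S+v)$ is a quadratic polynomial on $V$ whose coefficients depend continuously on $\tilde S|_\Gamma$. Also $|\Pi(\tilde S)|\le C\nu$, because $\Pi(S)=0$. For small $\kappa$ the inverse function theorem gives $v\in V$ with $|v|\le C\nu$ and $\Pi(\tilde S+v)=0$. Take $\delta=u+v$.
\end{proof}

\section{Proof of Theorem \ref{thmMain}}

Clearly (b) implies (a). We prove next that (a) implies (c), and then construct the surfaces in (b).

\subsection{The obstruction}

\begin{proposition}\label{propObs}
Let $M$ be a complete surface with discrete spectrum and an annular end of infinite area. Then $\sum1/(k\sqrt{\lambda_k})=\infty$.
\end{proposition}

\begin{proof}
Since the area is infinite, $\lambda_1>0$. Suppose that the end is conformal to a half-infinite cylinder. A function equal to $1$ on a segment of the cylinder, and cut off over unit length at both sides, has Dirichlet integral $4\pi$. Its $L^2$ norm tends to infinity as the segment is extended outwards. Infinitely many such functions have disjoint supports, so $\lambda_k=0$ for all $k$. This is a contradiction.

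Hence the end has coordinates $(t,\theta)$, $\theta\in\R/2\pi\mathbb Z$, in which the metric is $\rho^2(dt^2+d\theta^2)$ and $t\to0^+$ at infinity. Choose $p_0\ge1$ so that they are defined for $t\le2t_0$, where $t_0=2^{-p_0}$. Divide $\{t\le t_0\}$ into the boxes
$$Q=[2^{-p-1},2^{-p}]\times[2\pi l\,2^{-p},2\pi(l+1)2^{-p}],\qquad p\ge p_0,\quad0\le l<2^p.$$
Write $p=p(Q)$, and let $m(Q)$ be the Riemannian area of $Q$. Let $Q^*$ be $Q$ dilated by $3/2$ about its center. There is a function equal to $1$ on $Q$ and supported in $Q^*$ whose Dirichlet integral is at most an absolute constant $C_0$.

Each $Q^*$ meets fewer than $d$ others, where $d$ is an absolute constant. So among any $dk$ boxes there are $k$ whose dilates are disjoint. If $dk$ boxes have area at least $m$, it follows that $\lambda_k\le C_0/m$. Thus the areas can be listed as $m_1\ge m_2\ge\cdots$, and $m_{dk}\le C_0/\lambda_k$.

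If instead the boxes are listed by increasing $p$, the $i$-th one has $2^{-p}\le2/i$. The rearrangement inequality gives, for $\beta\in\{\frac12,1\}$,
\begin{equation}\label{rearr}
\sum_Q2^{-p(Q)}m(Q)^\beta\le2\sum_i\frac{m_i^\beta}{i}\le C+C\sum_k\frac1{k\lambda_k^\beta}.
\end{equation}
By completeness, $\int_0^{t_0}\rho\,dt=\infty$ for every $\theta$. By the Cauchy--Schwarz inequality,
$$\infty=\iint_{t\le t_0}\rho\,dt\,d\theta\le\sqrt\pi\sum_Q2^{-p(Q)}m(Q)^{1/2}.$$
Now use \eqref{rearr} with $\beta=\frac12$.
\end{proof}

A compact countable space of ends has an isolated point, and an isolated end of a surface of finite genus is annular. So a surface as in (a) satisfies the hypotheses of Proposition \ref{propObs}. Therefore (a) implies (c).

\subsection{The construction}
The data are a number $R_0\in[\frac12,1]$, amplitudes $a_j$, and odd integers $n_j$ with $n_0=1$. We require, for $j\ge1$,
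\begin{equation}\label{data}
\begin{gathered}
\tfrac1{20}\ge a_j\ge a_{j+1}\ge\tfrac12a_j,\qquad a_j\to0,\qquad a_1^2n_1\ge1,\\
K_j:=n_j/n_{j-1}\ge K_*,\qquad K_j\to\infty .
\end{gathered}
\end{equation}
Put $R_j^2=R_0^2+a_1^2+\dots+a_j^2$ and $R_\infty=\lim R_j\le\infty$. Define the zones
$$Z_j=\big\{(n_jn_{j+1})^{-1/2}\le t\le(n_{j-1}n_j)^{-1/2}\big\}.$$

\begin{proposition}\label{propCon}
For every bordered Riemann surface $M$ there is $K_*\ge256$ with the following property. For all data \eqref{data} there is a conformal minimal immersion $X\colon M\to\R^3$ such that $|X|\to R_\infty$ uniformly at $\partial M$. Its metric $\rho^2(dt^2+d\theta^2)$ on the collars satisfies
\begin{equation}\label{metric}
t\rho=a_j\big(n_jt\,e^{-n_jt}+o(1)\big)\quad\text{uniformly on }Z_j,\text{ as }j\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
The constants $c$, $C$ and those implicit in $O(\cdot)$ depend only on $M$ and the choices made in Section 2. The constant $K_*$ is chosen last. Put $a_0=a_1$ and
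$$b_j=\sqrt{a_jn_j},\qquad\omega_j=a_j/R_j,\qquad\eta_j=K_j^{-1/2}.$$
The sequence $\omega_j\le\frac1{10}$ is nonincreasing. For $j\ge1$, \eqref{data} gives
\begin{equation}\label{ratios}
\omega_{j-1}\le3\omega_j,\qquad b_{j-1}\le2\eta_jb_j,\qquad a_j\ge n_j^{-1/2},\qquad\eta_j\ge n_j^{-1/2},\qquad\omega_j\ge n_j^{-1}.
\end{equation}

We construct exact spinor fields $S_j$ and the maps
$$X_j=R_0e_3+\re\int q(S_j)\,dg,$$
integrating from a fixed point of $M_0$. On each boundary circle let $P_j(\theta)=X_j/|X_j|$, and let $\psi_j(\theta)$ be a lift of $P_j$ as in \eqref{lift}. The induction hypotheses are
\begin{gather}
\big||X_j|^2-R_j^2\big|\le a_j^2/100\quad\text{on }\partial M,\label{H1}\\
|S_j(z)|\le2b_j,\qquad|S_j(z)\wedge\psi_j(\theta)|\le2\omega_jb_j\qquad(z=e^{-t+i\theta},\ t\le T).\label{H2}
\end{gather}
The last inequality is the one that keeps the surface almost tangent to a sphere.

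\medskip\noindent\emph{Step 1. The initial surface.}
Let $S_0=\tau(1,g)$ with $\tau=c_0\omega_0b_0$, where $c_0=c_0(M)$ is small. Then $|X_0-R_0e_3|\le Cc_0^2\omega_0^2a_0$. So \eqref{H1} and \eqref{H2} hold for $j=0$, and $|P_0-e_3|\le Cc_0^2$. Since $|(1,g)\wedge(1,0)|=|g|$ is bounded below, \eqref{chord} and \eqref{tri} give, once $c_0$ is fixed,
\begin{equation}\label{low0}
|S_0(z)\wedge\psi_0(\theta)|\ge c\,\omega_0b_0\qquad(t\le T).
\end{equation}
Note also that $\tau\ge c/n_1$.

\medskip\noindent\emph{Step 2. The new term.}
Let $j\ge1$ and suppose that $S_{j-1}$ has been constructed. In Steps 2--4 we drop the index $j$ from $a,b,n,K,R,\eta,\omega$. We write $P=P_{j-1}$, $\psi=\psi_{j-1}$ and $x(\theta)=X_{j-1}(e^{i\theta})$. Define
$$\alpha=(R^2-|x|^2)^{1/2},\qquad\sigma=\sqrt\alpha\,\psi .$$
By \eqref{H1}, $|\alpha/a-1|\le\frac1{40}$ and $|x|\ge R/2$. Since $x'=\re\big(iz\,q(S_{j-1})\big)$, \eqref{H2} and \eqref{normal} give
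$$|x'|\le Can/K,\qquad|P\cdot x'|\le C\omega an/K .$$
Hence $|P'|\le C\omega n/K$. Also $|\alpha'|=|x\cdot x'|/\alpha\le Can/K$, because $R\omega=a$. As $n/K\ge1$, \eqref{lift} and \eqref{chord} yield, for all real $\phi,\theta$,
\begin{equation}\label{sigma}
|\sigma(\phi)-\sigma(\theta)|\le C\sqrt a\,\frac nK|\phi-\theta|,\qquad
|\sigma(\phi)\wedge\psi(\theta)|\le C\omega\sqrt a\,\frac nK|\phi-\theta|.
\end{equation}

Let $J$ be a Jackson kernel, that is, a nonnegative trigonometric polynomial of degree at most $n/8$ with $\int_{-\pi}^\pi J=1$ and $\int_{-\pi}^\pi|y|J(y)\,dy\le C/n$. Regard $J*\sigma$ as a Laurent polynomial in $z$, and set
$$s_j(z)=\sqrt n\,z^m\,(J*\sigma)(z),\qquad m=(n-1)/2 .$$
This is a polynomial whose exponents are all at least $n/3$.

Fix $\theta$ and let $E(z)=s_j(z)-\sqrt n\,z^m\sigma(\theta)$. By \eqref{sigma}, at the point $z=e^{i\phi}$,
$$|E|+\omega^{-1}|E\wedge\psi(\theta)|\le CbK^{-1}(1+n|\phi-\theta|).$$
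The function $h(z)=1+n(1-ze^{-i\theta})$ has $\re h\ge1$ on the closed unit disk. For $|\phi-\theta|\le\pi$ it satisfies $1+n|\phi-\theta|\le C|h(e^{i\phi})|$. Apply the maximum principle to $E/(z^{\lceil n/3\rceil}h)$ and to its wedge product with $\psi(\theta)$. At $z=e^{-t+i\theta}$ we have $|h|\le1+nt$, so we obtain
\begin{equation}\label{star}
\begin{gathered}
s_j(z)=\sqrt n\,z^m\sigma(\theta)+E,\\
|E|\le CbK^{-1}e^{-nt/4},\qquad|E\wedge\psi(\theta)|\le C\omega bK^{-1}e^{-nt/4}.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{sj}
|s_j(z)|\le Cb\,e^{-nt/4},\qquad|s_j(z)\wedge\psi_{j-1}(\theta)|\le C\omega bK^{-1}e^{-nt/4}.
\end{equation}

On $T\le t\le2T$ the term $s_j$ is exponentially small in $n$. For large $K_*$, Lemma \ref{lemGlue} gives an exact field $S_j=S_{j-1}+\chi s_j+\delta_j$ with
\begin{equation}\label{delta}
|\delta_j|\le n_j^{-10}\ \text{ on }\overline M,\qquad|S_j-S_{j-1}|\le n_j^{-10}\ \text{ on }M_0 .
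\end{equation}
The lemma remains applicable at every stage, since $\sum n_j^{-10}\le2n_1^{-10}\le\kappa\tau$.

\medskip\noindent\emph{Step 3. The displacement of the boundary.}
Integrate along a path in $M_0$ and then along the radius of argument $\theta$. By \eqref{delta}, for $t\le T$,
\begin{equation}\label{disp}
(X_j-X_{j-1})(z)=\re\int_{e^{-T+i\theta}}^{z}\big(q(s_j)+2B(s_j,S_{j-1})\big)\,d\zeta+O(n^{-9}).
\end{equation}
On this radius, \eqref{star}, \eqref{sj}, \eqref{H2} and \eqref{ratios} show that the integrand equals
$$n\zeta^{n-1}q(\sigma(\theta))+O\big(b^2\eta\,|\zeta|^{n/4}\big).$$
By \eqref{normal} and the same estimates, its scalar product with $P(\theta)$ is $O(\omega b^2\eta\,|\zeta|^{n/4})$. Recall that $b^2=an$, and note that $n^{-9}\le\omega a\eta$. It follows that
\begin{equation}\label{dispin}
|X_j-X_{j-1}|\le Ca\,e^{-nt/4}+Cn^{-9}\qquad(t\le T).
\end{equation}
It also follows that $Y=X_j(e^{i\theta})-x(\theta)$ satisfies
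$$Y=\re\big(e^{in\theta}q(\sigma)\big)+O(a\eta),\qquad P\cdot Y=O(\omega a\eta).$$
The main term of $Y$ is orthogonal to $P$ and has length $\alpha$. Since $|x|\omega\le a$, we get on $\partial M$
\begin{equation}\label{radius}
|X_j|^2=|x|^2+\alpha^2+O(a^2\eta)=R_j^2+O(a_j^2\eta_j).
\end{equation}
This proves \eqref{H1} for large $K_*$. The angle $\vartheta$ between $P_{j-1}$ and $P_j$ is acute, and $\sin\vartheta=\omega(\alpha/a+O(\eta))$. By \eqref{chord}, $|\psi_{j-1}\wedge\psi_j|=\sin(\vartheta/2)$. Hence
\begin{equation}\label{turn}
\omega_j/3\le|\psi_{j-1}\wedge\psi_j|\le\omega_j .
\end{equation}

\medskip\noindent\emph{Step 4. Closing the induction.}
For $z=e^{-t+i\theta}$ with $t\le T$, write
$$S_j(z)=\sqrt n\,z^m\sigma(\theta)+w,\qquad w=S_{j-1}+E+\delta_j .$$
By \eqref{H2}, \eqref{ratios}, \eqref{star} and \eqref{delta}, we have $|w|\le Cb\eta$ and $|w\wedge\psi_{j-1}|\le C\omega b\eta$. By \eqref{tri} and \eqref{turn}, also $|w\wedge\psi_j|\le C\omega b\eta$. Therefore
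$$|S_j|=\sqrt{n\alpha}\,e^{-mt}+O(b\eta),\qquad
|S_j\wedge\psi_j|=\sqrt{n\alpha}\,e^{-mt}|\psi_{j-1}\wedge\psi_j|+O(\omega b\eta).$$
For large $K_*$ this proves \eqref{H2}. The constants in Steps 2--4 depend on the previous stage only through the numerical bounds in \eqref{H1} and \eqref{H2}. So one value of $K_*$ serves for all $j$.

Put $t_j=(\log K_j)/(2n_j)$, which is at most $T$ for large $K_*$. The last two formulas also give the lower bounds
\begin{alignat}{2}
|S_j(z)|&\ge\tfrac12b_je^{-n_jt/2}&\qquad&\text{for }t\le t_j,\label{low1}\\
|S_j(z)\wedge\psi_j(\theta)|&\ge\tfrac1{10}\omega_jb_j&&\text{for }t\le1/n_j.\label{low2}
\end{alignat}

\medskip\noindent\emph{Step 5. The limit has no branch points.}
By \eqref{sj} and \eqref{delta}, the fields $S_j$ converge locally uniformly on $M$ to a holomorphic map $S$, and $q(S)\,dg$ is exact. The maps $X_j$ converge to $X=R_0e_3+\re\int q(S)\,dg$. On $M_0$ we have $|S-S_0|\le2n_1^{-10}<|S_0|$, so $S\neq0$ there. The interval $(0,T]$ is covered by the intervals
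$$[1/n_j,\,t_j]\quad(j\ge1)\qquad\text{and}\qquad[t_{j+1},\,\min\{1/n_j,T\}]\quad(j\ge0).$$

Let $t$ lie in an interval of the first kind. Put $y_i=n_i/n_j\ge K_*^{i-j}$ for $i>j$. Since $b_i\le b_jy_i^{1/2}$ and $n_jt\ge1$, \eqref{sj} gives
$$|S-S_j|\le Cb_je^{-n_jt/2}\sum_{i>j}y_i^{1/2}e^{-y_i/8}+2n_{j+1}^{-10}.$$
For large $K_*$ this is smaller than the lower bound \eqref{low1}. So $S(z)\ne0$.

Let $t$ lie in an interval of the second kind. By \eqref{sj},
$$|s_{j+1}\wedge\psi_j|\le C\omega_jb_j\eta_{j+1}.$$
For $i\ge j+2$ put now $y_i=n_i/n_{j+1}\ge K_*^{i-j-1}$. Then
$$b_i\le b_j(K_{j+1}y_i)^{1/2},\qquad e^{-n_it/4}\le K_{j+1}^{-y_i/8}\le K_{j+1}^{-1}e^{1-y_i/8}.$$
By \eqref{tri}, \eqref{sj} and \eqref{turn},
$$|s_i\wedge\psi_j|\le C(i-j)\omega_jb_ie^{-n_it/4}\le C\omega_jb_j\eta_{j+1}\,(i-j)y_i^{1/2}e^{-y_i/8}.$$
Summing over $i$ and using \eqref{delta}, we get $|(S-S_j)\wedge\psi_j|\le C\omega_jb_j\eta_{j+1}$. For large $K_*$ this is smaller than the lower bound \eqref{low2}, or \eqref{low0} if $j=0$. So again $S(z)\ne0$. Thus $X$ is a conformal minimal immersion.

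\medskip\noindent\emph{Step 6. Behavior at the boundary.}
Let $j\ge1$ and $1/n_{j+1}\le t\le1/n_j$. By \eqref{H2},
$$|X_j(z)-X_j(e^{i\theta})|\le4b_j^2t\le4a_j .$$
By \eqref{dispin}, $|X(z)-X_j(z)|\le Ca_j$. Together with \eqref{H1} this gives $\big||X(z)|-R_j\big|\le Ca_j$. Hence $|X|\to R_\infty$.

It remains to prove \eqref{metric}. On $Z_j$ we have $n_{j-1}t\le K_j^{-1/2}$ and $n_{j+1}t\ge K_{j+1}^{1/2}$. By \eqref{H2} and \eqref{sj},
$$t^{1/2}|S_{j-1}|\le C\sqrt{a_j}\,K_j^{-1/4},\qquad
t^{1/2}\sum_{i>j}|s_i|\le C\sqrt{a_j}\sum_{i>j}(n_it)^{1/2}e^{-n_it/4}.$$
Both are $o(\sqrt{a_j})$. So are $t^{1/2}|E|$ at stage $j$ and $\sum_{i\ge j}|\delta_i|$. Moreover, \eqref{radius} at stage $j-1$ shows that the function $\alpha$ of stage $j$ is $a_j(1+o(1))$. The main term in \eqref{star} therefore gives
$$t|S|^2=a_j\big(n_jt\,e^{-n_jt}+o(1)\big).$$
Since $\rho=e^{-t}|S|^2$, this is \eqref{metric}.
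\end{proof}

If $R_\infty<\infty$, the maximum principle shows that $X$ is a proper immersion into the open ball of radius $R_\infty$. If $R_\infty=\infty$, it is a proper immersion into $\R^3$.

\subsection{The eigenvalues}

\begin{proposition}\label{propEig}
In Proposition \ref{propCon} assume also that $\sum a_j=\infty$ and $a_{j+1}/a_j\to1$. Then $X$ is complete, its spectrum is discrete, and
$$\lambda_k=(1+o(1))\,\Lambda/a_j^2\qquad\text{uniformly for }n_j\le k\le n_{j+1}.$$
\end{proposition}

\begin{proof}
A divergent path crosses all but finitely many of the disjoint annuli $\{1\le n_jt\le2\}$ of some collar. By \eqref{metric} each crossing has length at least $ca_j$. So the metric is complete. Since $a_{j+1}/a_j\to1$, it suffices to show that, as $J\to\infty$,
\begin{equation}\label{twobounds}
\lambda_{n_{J-1}}\le(1+o(1))\Lambda/a_J^2,\qquad\lambda_{n_{J+1}}\ge(1-o(1))\Lambda/a_J^2 .
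\end{equation}
Fix $\varepsilon\in(0,1)$. Below, $C$ may depend on the immersion, but not on $\varepsilon$ or $J$.

\medskip\noindent\emph{Upper bound.}
Choose $0\neq u\in C_c^\infty(0,\infty)$ with $\int u'^2\le(\Lambda+\varepsilon)\int e^{-2x}u^2$. On one collar consider the functions $f=u(n_Jt)F(\theta)$, where $F$ is a real trigonometric polynomial of degree at most $n_{J-1}$. They form a space of dimension $2n_{J-1}+1$, and for large $J$ they are supported in $Z_J$. We have
\begin{align*}
D(f)&\le n_J\Big(\int u'^2+K_J^{-2}\int u^2\Big)\int F^2,\\
\int_Mf^2&=a_J^2n_J\Big(\int e^{-2x}u^2+o(1)\Big)\int F^2 .
\end{align*}
This proves the first inequality in \eqref{twobounds}.

\medskip\noindent\emph{Lower bound.}
Let $f$ be Lipschitz with compact support. Fix a dyadic number $t_*\le T$ such that $t\rho\le a_j$ on $Z_j\cap\{t\le t_*\}$ for all $j$. We estimate $\int f^2$ on three regions.

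\emph{The region $t\le1/n_J$.} Choose $L$ with $e^{-2L}\le\varepsilon$ and $2/L\le\varepsilon$. Let $\varphi$ be equal to $1$ on $[-L,L]$, equal to $0$ outside $[-2L,2L]$, and linear in between. Put $\varphi_j(t)=\varphi(\log n_jt)$ and $\Phi=\sum_{j\ge J}\varphi_j$. For large $J$ the functions $\varphi_j$, $j\ge J$, have disjoint supports contained in the zones $Z_j$, and $|\Phi'|\le1/(Lt)$.

We have $x^2e^{-2x}\le e^{-2L}$ whenever $|\log x|\ge L$. So for large $J$, \eqref{metric} gives on this region
$$\rho^2\le a_J^2\Big(\sum_{j\ge J}\varphi_j^2\,n_j^2e^{-2n_jt}+\frac{2\varepsilon}{t^2}\Big).$$
Fix $\theta$ and use norms in $L^2(0,T)$. By \eqref{hardy},
$$\Lambda\sum_{j\ge J}\int\varphi_j^2n_j^2e^{-2n_jt}f^2\,dt\le\|\partial_t(\Phi f)\|^2\le(1+2/L)^2\|\partial_tf\|^2 .$$
Applying Hardy's inequality to the remaining term and integrating in $\theta$, we get
\begin{equation}\label{outer}
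\int_{t\le1/n_J}f^2\le a_J^2(\Lambda^{-1}+C\varepsilon)\,D(f).
\end{equation}

\emph{The region $1/n_J\le t\le t_*$.} A point with $1/(2n_J)\le t\le t_*$ lies in some $Z_j$ with $j\le J$. If $j<J$, then $n_Jt\ge(n_J/n_j)^{1/2}\ge16^{J-j}$, while $a_j\le2^{J-j}a_J$. In all cases
$$t\rho\le2a_J(n_Jt)^{1/4}.$$
Cover the region by the strips $\ell/2\le t\le\ell$, where $\ell\in[1/n_J,t_*]$ is dyadic. Cut each strip into rectangles of Euclidean diameter at most $d_\ell=\sqrt\varepsilon\,\ell\,(n_J\ell)^{-1/4}$. This can be done with a total of at most
$$C\sum_\ell\frac{\ell}{d_\ell^2}=\frac C\varepsilon\sum_\ell\Big(\frac{n_J}\ell\Big)^{1/2}\le\frac{Cn_J}\varepsilon$$
rectangles. On each of them $\rho^2d_\ell^2\le C\varepsilon a_J^2$. Suppose that $f$ has zero Euclidean mean on every rectangle. By Poincar\'e's inequality, this region contributes at most $C\varepsilon a_J^2D(f)$ to $\int f^2$.

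\emph{The rest of $M$.} This is a fixed compact surface with boundary. By Weyl's law it has at most $C/(\varepsilon a_J^2)\le Cn_J/\varepsilon$ Neumann eigenvalues below $1/(\varepsilon a_J^2)$. Suppose that $f$ is orthogonal to the corresponding eigenfunctions. Then this region contributes at most $\varepsilon a_J^2D(f)$.

Adding the three estimates,
$$\int_Mf^2\le a_J^2(\Lambda^{-1}+C\varepsilon)\,D(f)$$
on a subspace of codimension at most $Cn_J/\varepsilon$. For large $J$ this codimension is less than $n_{J+1}$. This proves the second inequality in \eqref{twobounds}, and in particular $\lambda_k\to\infty$.
\end{proof}

\subsection{The choice of the data}

\begin{lemma}\label{lemSeq}
Let $c_p$ be positive and nonincreasing, with $c_p\to0$ and $c_{p+1}/c_p\to1$. Let $\beta\in\{1,2\}$ and suppose that $\sum c_p^\beta=\infty$. Then there is a subsequence $a_j=c_{p_j}$ with
$$p_{j+1}-p_j\to\infty,\qquad a_{j+1}/a_j\to1,\qquad\sum a_j^\beta=\infty .$$
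If $\beta=1$, one can also have $\sum a_j^2<\infty$.
\end{lemma}

\begin{proof}
Choose integers $r_1<r_2<\cdots$ such that $c_{p+i}/c_p\ge1-1/i$ for $p\ge r_i$, and $\sum_{r_i\le p<r_{i+1}}c_p^\beta\ge i$. Let $h(p)=i$ for $r_i\le p<r_{i+1}$. Put $p_1=r_1$ and $p_{j+1}=p_j+h(p_j)$. The first two properties are clear. The third holds because
$$\sum_jc_{p_j}^\beta\ge\sum_{p\ge r_1}\frac{c_p^\beta}{h(p)}=\infty .$$

For $\beta=1$ we thin this subsequence, keeping the union of two families of terms.

The first family starts with $a_1$. After a term $a$ it takes the first later term $\tilde a$ with $1/\tilde a\ge1/a+1$. This family is square summable. The term preceding $\tilde a$ exceeds $a/(1+a)$, so the ratios of consecutive terms of the family tend to $1$.

For the second family, let $L_i$ be the number of terms in $(2^{-i-1},2^{-i}]$, $i\ge0$, and keep $\min\{L_i,2^i\}$ of them. This family is also square summable. Its sum is at least $\frac12\sum_i\min\{2^{-i}L_i,1\}$, which is infinite because $\sum2^{-i}L_i=\infty$.

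The union of the two families has all the required properties.
\end{proof}

We can now show that (c) implies (b). If the limit of $\mu_{2k}/\mu_k$ were larger than $1$, the series in (c) would converge. So the limit is $1$. Put
$$c_p=(\Lambda/\mu_{2^p})^{1/2}.$$
Then $c_{p+1}/c_p\to1$, and hence $2^pc_p^2\to\infty$. By Cauchy's condensation test, (c) says that $\sum c_p=\infty$.

Take $a_j=c_{p_j}$ from Lemma \ref{lemSeq} with $\beta=1$, and let $n_j=2^{p_j}+1$. After discarding finitely many terms, \eqref{data} holds and $\sum a_j^2\le\frac34$. Choose $R_0$ so that $R_\infty=1$. Propositions \ref{propCon} and \ref{propEig} give a complete, proper, conformal minimal immersion of $M$ into $\B$.

For $n_j\le k\le n_{j+1}$ we have $\mu_{2^{p_j}}\le\mu_k\le\mu_{2^{p_{j+1}+1}}$, and both bounds are $(1+o(1))\Lambda/a_j^2$. Therefore $\lambda_k\sim\mu_k$. This completes the proof of Theorem \ref{thmMain}.

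The first part of Theorem \ref{thm1} is the case $\mu_k=c\,(\log(k+1))^\alpha$. The second part follows from Proposition \ref{propObs}, since the spectrum is discrete by \cite{BJM}.

\section{Properly immersed surfaces and stochastic completeness.}\label{sec4}

When the ball is replaced by the whole space, the second series takes over.

\begin{theorem}\label{thmR3}
For a regular sequence $(\mu_k)$ the following are equivalent.
\begin{itemize}
\item[(a)] Some minimal surface of finite genus with at most countably many ends, properly immersed into $\R^3$, has $\lambda_k\sim\mu_k$.
\item[(b)] Every bordered Riemann surface has a proper conformal minimal immersion into $\R^3$ with $\lambda_k\sim\mu_k$.
\item[(c)] $\displaystyle\sum_{k=1}^\infty\frac1{k\mu_k}=\infty$.
\end{itemize}
\end{theorem}

For example, the law $\lambda_k\sim c(\log k)^\alpha$ occurs in this class exactly when $0<\alpha\le1$. For the bottom of the essential spectrum of properly immersed minimal submanifolds, see \cite{BGP}.

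\begin{proof}[Proof of Theorems \ref{thmR3} and \ref{thmStoch}]
We begin with Theorem \ref{thmStoch}(i), using the notation of the proof of Proposition \ref{propObs}. By \eqref{rearr} with $\beta=1$,
$$\iint_{t\le t_0}t\,\rho^2\,dt\,d\theta\le\sum_Q2^{-p(Q)}m(Q)<\infty .$$
Start a Brownian motion $W$ of the flat cylinder uniformly on the circle $t=t_0/2$. Stop it when it leaves $\{0<t<t_0\}$. Its expected occupation density is at most $Ct$. So the integral of $\rho^2(W)$ up to the exit time has finite expectation.

By conformal invariance, this integral is the time that the Brownian motion of $M$ takes to run along the same path. With probability $\frac12$ the path exits through $t=0$, and then it leaves every compact subset of $M$. Hence $M$ is stochastically incomplete.

We turn to Theorem \ref{thmR3}. Clearly (b) implies (a). A surface as in (a) is complete and stochastically complete, and it has an annular end of infinite area. So (a) implies (c) by what we have just proved.

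Assume (c). As before $\mu_{2k}/\mu_k\to1$, and now $c_p=(\Lambda/\mu_{2^p})^{1/2}$ satisfies $\sum c_p^2=\infty$. Apply Lemma \ref{lemSeq} with $\beta=2$, put $n_j=2^{p_j}+1$ and $R_0=1$, and discard finitely many terms so that \eqref{data} holds. Then $R_\infty=\infty$ and $\sum a_j=\infty$. Propositions \ref{propCon} and \ref{propEig} give (b).

Finally, if $\sum1/(k\mu_k)=\infty$, then also $\sum1/(k\sqrt{\mu_k})=\infty$. Theorems \ref{thmMain} and \ref{thmR3} give two complete minimal disks with $\lambda_k\sim\mu_k$. The first is bounded, and so it is stochastically incomplete. The second is proper in $\R^3$, and so it is stochastically complete. This proves Theorem \ref{thmStoch}(ii).
\end{proof}

\end{document}
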